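\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.7in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mc}{\mathcal{H}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Area}{{\rm Area}}
\newcommand{\statement}[2]{{\flushleft{\bf #1}}\par\nopagebreak\vskip 0.1in{\em #2}\par\vskip 0.1in}

\begin{document}

\title{Gravity and Electromagnetism in a Charged Universe:\\ The Sharp Bound on the Cosmic Charge Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density budget of a universe with a net electric charge is derived from the Einstein-Maxwell constraint equations, with no symmetry assumption and no weak field approximation. On complete spatial slices obeying a mild topological condition, uniform values of the matter density, the Hubble rate and a nonzero charge density $\rho_q$ are shown to be possible if and only if
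$\rho_m+\rho_\Lambda+\frac{\sqrt3}{2}\zeta|\rho_q|\le\rho_c$,
where $\zeta=1/\sqrt{4\pi\epsilon_0G}$ and $\rho_c$ is the critical density. The bound is also proved for non-uniform densities. The same argument leads to (i) sharp lower bounds on the electric field, on the negative spatial curvature and on the deceleration that must accompany a net charge, (ii) an explicit limit on the size of a uniformly charged region of critical density, and (iii) a bound on the mean densities of a lumpy universe, valid for any density contrast if the potentials are shallow. The result replaces the heuristic budget $\rho_m+\zeta\rho_q=\rho_c$ proposed by Ghose. It shows that a flat universe with $\rho_q=6.1\times10^{-43}$ C/cc cannot be realized in Einstein-Maxwell theory.
\end{abstract}

\section{Introduction}

Electric forces are so much stronger than gravitational ones that a minute excess of charge could compete with all the matter in the universe. Lyttleton and Bondi \cite{bondi} suggested long ago that such an excess drives the cosmic expansion. Ghose \cite{ghose} took up the idea as part of a proposed unification of the two forces. In his scheme a charge density $\rho_q$ is equivalent to a mass density $\zeta\rho_q$, with $\zeta=1/\sqrt{4\pi\epsilon_0G}$, and an argument based on weak field potentials leads to a flat universe with the budget
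\beq
\rho_m+\zeta\rho_q=\rho_c. \label{ghose}
\eeq
Identifying the second term with dark energy gives $\zeta\rho_q=0.71\rho_c$, or $\rho_q=6.1\times10^{-43}$ C/cc. Charged cosmologies remain under study. Corian\`o, Frampton and Torcellini \cite{astrons} have recently pointed out that the Coulomb energy in a homogeneous model behaves like radiation, and that the inhomogeneous Einstein-Maxwell problem is open.

How much charge, then, does General Relativity allow a universe to have? Two classical statements follow at once from Gauss's law:

\statement{Neutrality of a Closed Universe}{The total charge of a compact space without boundary is zero.}

\statement{Neutrality of an Isotropic Universe}{If the electromagnetic field is isotropic about every point, the electric field and the charge density vanish.}

Neither says anything about an infinite universe without symmetry, in which the electric field is not determined by the charges and need not even be bounded. The known quantitative limits \cite{sengupta,masso,caprini} come from the microwave background and from nucleosynthesis. That of Caprini and Ferreira \cite{caprini}, about $10^{-26}e$ per baryon, is numerically far stronger than anything found below, but such limits presuppose a nearly Friedmann universe and a model of its history. Exact inequalities without symmetry are known for the charge of a horizon \cite{gibbons,djr} and of a bounded body \cite{khuri}. To my knowledge none is known for the charge density of a whole universe.

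The purpose of this paper is to prove that the exact counterpart of (\ref{ghose}) is
\beq
\rho_m+\rho_\Lambda+\frac{\sqrt3}{2}\,\zeta|\rho_q|\le\rho_c, \label{main}
\eeq
and that it cannot be improved (Theorems 1 and 2). Roughly speaking, charge helps to close the universe, with weight $\sqrt3\zeta/2$, while Gauss's law forbids a charged universe to close.

The tools come from the geometry of scalar curvature. The use of stable surfaces to limit the size of a dense region goes back to Schoen and Yau \cite{sy}. The weighted soap bubbles used here are due to Gromov \cite{gromov}, Zhu \cite{zhu} and Chodosh and Li \cite{cl}. Size estimates under spectral curvature bounds appear in \cite{hkkz,xu,chai}. The closest earlier work is that of Munteanu and Wang \cite{mw,mw2}, the second paper of which also uses such bubbles. Under topological hypotheses they show that a complete three-manifold with scalar curvature $R\ge-6k^2$ has bottom of the spectrum at most $k^2$. Their theorem does not give (\ref{main}), since here the lower bound on $R$ involves the unknown electric field. The new step is to divide the field energy in two. One part converts the charge density into a spectral curvature bound, and the other, which may be arbitrarily small, limits the flux through the bubbles.

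Everything below refers to Einstein's and Maxwell's equations in their usual form. Theories that modify Gauss's law, as that of \cite{bondi} does, are outside its scope, and so are the claims of \cite{ghose} about magnetic moments and rotation curves. We begin by putting the constraints in a convenient form.

\section{The Constraint Equations}

We use Gaussian units with $G=c=1$, in which $\zeta=1$. Let $(M,g)$ be a space-like slice with scalar curvature $R$. Write its extrinsic curvature as $Hg_{ij}+A_{ij}$ with $A$ trace-free, so that $H$ is the local Hubble rate. Let $E$, $B$, $\rho_m$ and $\rho_q$ be the electric field, the magnetic field, the energy density of matter and the charge density measured by observers at rest in the slice. All fields are smooth. The Hamiltonian constraint and Gauss's law are
\beq
R+6H^2-|A|^2=16\pi\rho_m+2|E|^2+2|B|^2+2\Lambda,\qquad {\rm div}\,E=4\pi\rho_q.
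\eeq
Put $\rho_c=3H^2/8\pi$, $\rho_\Lambda=\Lambda/8\pi$ and
\beq
s=4\pi\rho_q,\qquad W=8\pi(\rho_c-\rho_m-\rho_\Lambda).
\eeq
The constraints then imply
\beq
\tfrac12R\ge|E|^2-W,\qquad {\rm div}\,E=s. \label{con}
\eeq
The function $W$ is bounded above whenever $H$ is bounded and $\rho_m\ge0$. Where $H\ne0$ we also write
$$\Omega_m=\rho_m/\rho_c,\qquad \Omega_\Lambda=\rho_\Lambda/\rho_c,\qquad \Omega_q=\zeta\rho_q/\rho_c,\qquad \Omega_k=1-\Omega_m-\Omega_\Lambda,$$
so that $W=3H^2\Omega_k$ and $s=\frac32H^2\Omega_q$. The charge in a region $\D$ is denoted by $Q(\D)$. Negative charge is reduced to positive charge by reversing the sign of the electromagnetic field.

A slice will be called {\em regular} if it is connected, oriented, complete and without boundary, and if the embedded two-spheres in it span a subspace of $H_2(M;\mathbb{R})$ of finite dimension $n$. For any metric on $\mathbb{R}^3$, and for every flat or hyperbolic space form, $n=0$. More generally $n$ is finite whenever the second Betti number is.

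Let us now combine the two relations (\ref{con}). For $a>0$, $\gamma>0$ and any smooth $\varphi$ of compact support, integration by parts gives
$$
\int as\varphi^2=-2a\int\varphi\,E\cdot\nabla\varphi\le\int\Big(\gamma|\nabla\varphi|^2+\frac{a^2}{\gamma}|E|^2\varphi^2\Big).
$$
Adding the curvature inequality, we obtain
\beq
I_\gamma[\varphi]\equiv\int\Big(\gamma|\nabla\varphi|^2+\tfrac12R\varphi^2\Big)\ge\int\Big[as-W+\Big(1-\frac{a^2}{\gamma}\Big)|E|^2\Big]\varphi^2. \label{key}
\eeq
Thus the charge density acts like positive curvature, and some field energy is left over if $a^2<\gamma$.

\section{A Homogeneous Charged Universe}

It is useful to see first what can be achieved. Take hyperbolic space with a field of constant strength $e>0$ normal to a family of horospheres,
\beq
g=dz^2+\exp(2kz)\,(dx^2+dy^2),\qquad E=e\,\partial_z,\qquad k>0. \label{hyp}
\eeq
Let $A=B=0$, let $H$ be constant, and let the matter be charged dust of constant density $\rho_m>0$, at rest in the slice. The momentum constraint is then satisfied identically. Since $R=-6k^2$, the other constraints read
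\beq
e^2+3k^2=W,\qquad 2ke=s. \label{alg}
\eeq
Hence $e^2$ and $3k^2$ are the two roots of $x(W-x)=\frac34s^2$, namely
\beq
x_\pm=\tfrac12\Big(W\pm\sqrt{W^2-3s^2}\Big), \label{roots}
\eeq
taken in either order. For given $s>0$ these are real and positive exactly when $W\ge\sqrt3\,s$, which is (\ref{main}).

These data are homogeneous, of Bianchi type V, and no novelty is claimed for that type of model. They evolve into a space-time by the local existence theorem for the Einstein-Maxwell-dust equations \cite{cbf}, in which $\Lambda$ only adds a term of lower order. The problem is to show that no inhomogeneous arrangement of geometry and field can do better.

\section{Soap Bubbles in a Charged Universe}

Let $M$ be regular and noncompact, let $C\subset M$ be compact and connected, and let $d$ be the distance from $C$. Fix numbers $0<L<L'$ and $0\le\gamma<3$, and put
\beq
b=\frac{3-\gamma}{4-\gamma}>0.
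\eeq
Let $u$ be any smooth positive function on $\{d<L'\}$. We will enclose $C$ by a surface on which the curvature is controlled. The construction is the standard one \cite{cl}, but it is given in full because the constants matter.

{\flushleft{\em Construction of the bubble}}
\vskip 0.1in

For every $\epsilon>0$ there is a smooth function $d_\epsilon$ with $|d_\epsilon-d|<\epsilon$ and $|\nabla d_\epsilon|\le1+\epsilon$ \cite{gw}. Put $f=(d_\epsilon-\tau)/(1+\epsilon)$, with $\tau\in(\epsilon,2\epsilon)$ chosen by Sard's theorem so that $0$ and $L$ are regular values. Then $|\nabla f|\le1$ and $f<0$ on $C$. For small $\epsilon$ the set $\{f\le L\}$ is a compact subset of $\{d<L'\}$. In the interior of the band $\B=\{0\le f\le L\}$ define
\beq
h=\frac{\pi}{bL}\cot\frac{\pi f}{L},\qquad\mbox{so that}\qquad|\nabla h|\le\frac{\pi^2}{bL^2}+bh^2. \label{h}
\eeq

We use the following existence theorem (\cite{zhu}, Proposition 2.1; \cite{cl}, Section 3). Let the boundary of a compact three-manifold be divided into two nonempty unions of components $\partial_\pm$, and let $h$ be smooth in the interior with $h\to\pm\infty$ at $\partial_\pm$. Let $\D_0$ be a smooth region containing a neighbourhood of $\partial_+$ and avoiding a neighbourhood of $\partial_-$. Then, for any smooth positive weight, here $u^\gamma$, the functional
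\beq
\mathcal{A}(\D)=\int_{\partial\D}u^\gamma-\int({\bf 1}_\D-{\bf 1}_{\D_0})\,h\,u^\gamma \label{func}
\eeq
has a smooth minimizer among sets of finite perimeter that agree with $\D_0$ outside a compact subset of the interior. The first integral is over the part of $\partial\D$ in the interior.

Apply this to each component of $\B$ that meets both $\{f=0\}$ and $\{f=L\}$. Let $\D'$ be the union of these minimizers, of $\{f\le0\}$, and of the components of $\B$ that do not meet $\{f=L\}$. Then $\D'$ is a smooth compact region containing $C$, and its boundary consists of minimizing surfaces.

{\flushleft{\em Stability}}
\vskip 0.1in

Let $S$ be a component of $\partial\D'$, with outward normal $\nu$, second fundamental form $II$, mean curvature $\mc$ and Gauss curvature $K_S$. Put $w=\ln u$. The first variation of (\ref{func}) gives $\mc=h-\gamma w_\nu$. The second variation gives, for every function $\psi$ on $S$,
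\beq
0\le\int_Su^\gamma\Big\{|\nabla_S\psi|^2+\big[\gamma\nabla^2w(\nu,\nu)-|II|^2-{\rm Ric}(\nu,\nu)-h_\nu\big]\psi^2\Big\}. \label{second}
\eeq
The Gauss equation and $|II|^2\ge\frac12\mc^2$ imply
$$|II|^2+{\rm Ric}(\nu,\nu)\ge\tfrac12R-K_S+\tfrac34\mc^2,$$
and splitting the Laplacian into normal and tangential parts gives
$$\nabla^2w(\nu,\nu)=\frac{\Delta u}{u}-|\nabla_Sw|^2-w_\nu^2-\Delta_Sw-\mc w_\nu.$$
Choose $\psi=u^{-\gamma/2}$ in (\ref{second}). The term $\Delta_Sw$ integrates to zero, and the Gauss-Bonnet theorem yields
\beq
2\pi\chi(S)\ge\int_S\Big[\tfrac12R-\gamma\frac{\Delta u}{u}+\gamma\Big(1-\frac\gamma4\Big)|\nabla_Sw|^2+\tfrac34\mc^2+\gamma\mc w_\nu+\gamma w_\nu^2+h_\nu\Big],
\eeq
where $\chi$ is the Euler characteristic. Substituting $\mc=h-\gamma w_\nu$ and completing the square,
$$\tfrac34\mc^2+\gamma\mc w_\nu+\gamma w_\nu^2=bh^2+\frac{\gamma(4-\gamma)}{4}\Big(w_\nu-\frac{h}{4-\gamma}\Big)^2.$$
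Dropping the squares and using (\ref{h}), we get
\beq
\int_S\Big(\tfrac12R-\gamma\frac{\Delta u}{u}-\frac{\pi^2}{bL^2}\Big)\le2\pi\chi(S). \label{one}
\eeq

{\flushleft{\em The number of spheres}}
\vskip 0.1in

Let $\D$ be the component of $\D'$ containing $C$, together with all bounded components of the complement of that component. Then $\D$ is compact and connected, $\partial\D$ is a union of components of $\partial\D'$, and every component of $M\setminus\D$ is unbounded.

Let $S_1,\dots,S_m$ be the spheres among the components of $\partial\D$. For each $i<m$ there is a proper curve that comes from infinity, enters $\D$ through $S_m$, leaves through $S_i$ and returns to infinity, with no other crossing of $\partial\D$. Its intersection number with $S_j$, $j<m$, is $\delta_{ij}$. Hence $S_1,\dots,S_{m-1}$ are independent in homology, and $m\le n+1$. All other components of $\partial\D$ are orientable and have $\chi\le0$. The sum of the right-hand sides of (\ref{one}) over $\partial\D$ is therefore at most $4\pi(n+1)$.

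{\flushleft{\em The area of an unweighted bubble}}
\vskip 0.1in

Suppose $\gamma=0$, so that $b=3/4$. By the coarea formula there is a regular value $t\in[L/4,3L/4]$ with $\Area\{f=t\}\le2\Vol(\B)/L$. Let $h_t$ be the value of $h$ at $f=t$, so that $|h_t|\le4\pi/(3L)$. Since $h$ decreases with $f$,
$$({\bf 1}_{\D'}-{\bf 1}_{\{f\le t\}})(h-h_t)\le0.$$
Comparing each minimizer with $\{f\le t\}$ in (\ref{func}) gives
$$\Area(\partial\D')\le\Area\{f=t\}+|h_t|\Vol(\B)\le7\,\Vol(\B)/L.$$
We have thus proved the following.

\statement{Bubble Inequality}{There is a smooth compact region $\D\supset C$, with $\partial\D\subset\{d<L'\}$, such that
\beq
\int_{\partial\D}\Big(\tfrac12R-\gamma\frac{\Delta u}{u}-\frac{\pi^2}{bL^2}\Big)\le4\pi(n+1). \label{bubble}
\eeq
If $\gamma=0$, then in addition $\Area(\partial\D)\le7\,\Vol(M\setminus C)/L$.}

\section{The Density Budget of a Charged Universe}

Let $M$ and $C$ be as in the last section, and let $0<\gamma<3$. Suppose that for some constants $\beta,\eta>0$
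\beq
I_\gamma[\varphi]\ge\int\big(\beta+\eta|E|^2\big)\varphi^2 \label{pos}
\eeq
for all $\varphi$ with compact support in $\{d<L''\}$, where
\beq
L''>L=\pi\sqrt{2/(b\beta)}. \label{length}
\eeq
Choose $L'\in(L,L'')$ and a smooth connected domain that contains $\{d\le L'\}$ and has compact closure in $\{d<L''\}$. Let $u>0$ be the first Dirichlet eigenfunction of $-\gamma\Delta+\frac12R-\beta-\eta|E|^2$ on this domain. Its eigenvalue is non-negative by (\ref{pos}), so
$$\tfrac12R-\gamma\frac{\Delta u}{u}\ge\beta+\eta|E|^2.$$
Since $\pi^2/(bL^2)=\beta/2$, the Bubble Inequality and Gauss's law give
$$4\pi(n+1)\ge\int_{\partial\D}\Big(\frac\beta2+\eta|E|^2\Big)\ge\sqrt{2\beta\eta}\int_{\partial\D}|E|\ge4\pi\sqrt{2\beta\eta}\,|Q(\D)|.$$
If $\rho_q\ge0$ on $M$, then $Q(C)\le Q(\D)$, and hence
\beq
Q(C)\le\frac{n+1}{\sqrt{2\beta\eta}}. \label{Qmax}
\eeq
The right-hand side does not depend on $C$. Taking $C$ to be larger and larger closed balls, we conclude:

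\statement{Charge Bound}{On a regular slice with $\rho_q\ge0$ and infinite total charge, there are no constants $0<\gamma<3$ and $\beta,\eta>0$ for which (\ref{pos}) holds for all $\varphi$ of compact support.}

To apply this to a uniform charge density we must know that the volume is infinite. Suppose that $M$ is regular, noncompact and of finite volume, that $\rho_q\ge0$, and that $W\le W_0$ for a constant $W_0$. Use the Bubble Inequality with $\gamma=0$, $L=1$ and $C$ a closed ball of radius $r$. The area $\alpha$ of $\partial\D$ tends to zero as $r\to\infty$. By (\ref{con}), (\ref{bubble}) and the Schwarz inequality,
$$\big(4\pi Q(C)\big)^2\le\alpha\int_{\partial\D}|E|^2\le\alpha\Big[4\pi(n+1)+\Big(W_0+\frac{4\pi^2}{3}\Big)\alpha\Big]\longrightarrow0.$$
Such a universe is therefore neutral, just as a closed one is. It follows that if $W$ is bounded above and $\inf\rho_q>0$, the volume and the total charge are both infinite.

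Now let $\rho_q\ge0$, let the total charge be infinite, and let $W\le W_0$. Suppose that $\sqrt3\,s-W\ge\epsilon$ everywhere for some $\epsilon>0$. For $0<a<\sqrt3$,
$$as-W=\frac{a}{\sqrt3}\big(\sqrt3\,s-W\big)-\Big(1-\frac{a}{\sqrt3}\Big)W\ge\frac{a\epsilon}{\sqrt3}-\Big(1-\frac{a}{\sqrt3}\Big)W_0\equiv\beta.$$
Take $a$ so close to $\sqrt3$ that $\beta>0$, and choose $\gamma$ with $a^2<\gamma<3$. Then (\ref{key}) gives (\ref{pos}) on all of $M$ with $\eta=1-a^2/\gamma>0$, which contradicts the Charge Bound. This proves the main result.

\statement{Theorem 1: Density Budget of a Charged Universe}{Let $(M,g)$ be a regular slice on which (\ref{con}) holds, with $W$ bounded above and $\rho_q\ge0$. Suppose that $\inf\rho_q>0$ or, more generally, that the total charge is infinite. Then $\inf_M(\sqrt3\,s-W)\le0$, that is,
\beq
\inf_M\Big(\rho_m+\rho_\Lambda+\frac{\sqrt3}{2}\,\zeta\rho_q-\rho_c\Big)\le0. \label{thm1}
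\eeq}

Only (\ref{con}) was used. No assumption has been made on the equation of state, the motion of the matter, the shear, the magnetic field or the size of $E$. Since Section 3 supplies an example whenever the inequality holds, we also have a complete answer for uniform densities.

\statement{Theorem 2: Uniformly Charged Universes}{Given constants $H$, $\Lambda$, $\rho_m>0$ and $\rho_q\ne0$, there is a regular Einstein-Maxwell initial data set with these values if and only if (\ref{main}) holds. In particular, the coefficient $\sqrt3/2$ in Theorem 1 cannot be increased.}

Two consequences are immediate. If $\rho_m\ge0$, $\Lambda\ge0$ and $\inf\rho_q>0$, then $\sup H^2\ge(4\pi/\sqrt3)\inf\rho_q$. {\em Such a universe can neither be static nor pass through a moment of maximal expansion at which $H$ vanishes everywhere.} This holds even for the balanced matter of \cite{ghose}, which has $\rho_m=\zeta\rho_q$ and feels no net Newtonian force. Secondly, a uniform universe of balanced matter with $\Lambda=0$ must have
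\beq
\Omega_m\le4-2\sqrt3\simeq0.536,
\eeq
and this value is attained.

\section{Cosmological Implications of the Budget}

{\flushleft{\em The electric field and the curvature}}
\vskip 0.1in

Suppose that $s\ge s_0>0$ and $W\le W_0$ on a regular slice. By Theorem 1, $W_0\ge\sqrt3\,s_0$. Let $x_\pm$ be the roots (\ref{roots}) formed with $s_0$ and $W_0$. They satisfy $x_-\le\frac{\sqrt3}{2}s_0\le x_+$, and for $0<y<x_-$ we have
\beq
y(W_0-y)<\tfrac34s_0^2. \label{y}
\eeq

Assume first that $|E|^2\le y$ everywhere, and put $\lambda=\sqrt3\,s_0/(2y)>1$. Then
$$\tfrac12R\ge|\lambda E|^2-\big[W_0+(\lambda^2-1)y\big].$$
Theorem 1, applied to the vector field $\lambda E$, gives $\sqrt3\lambda s_0\le W_0+(\lambda^2-1)y$. This is $\frac34s_0^2\le y(W_0-y)$, contrary to (\ref{y}).

Assume instead that $\frac12R\ge-y$ everywhere, and put $\lambda=\sqrt3\,s_0/[2(W_0-y)]<1$. Averaging the two lower bounds on $R$ with weights $\lambda^2$ and $1-\lambda^2$ gives
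$$\tfrac12R\ge|\lambda E|^2-\big[y+\lambda^2(W_0-y)\big].$$
Theorem 1 now gives $\sqrt3\lambda s_0\le y+\lambda^2(W_0-y)$, which again contradicts (\ref{y}). Hence:

\statement{Theorem 3: Least Field and Least Curvature}{On a regular slice obeying (\ref{con}), with $s\ge s_0>0$ and $W\le W_0$,
\beq
\sup_M|E|^2\ge x_-,\qquad\inf_MR\le-2x_-.
\eeq
The first bound is attained by (\ref{hyp}) with $e^2=x_-$, and the second by (\ref{hyp}) with $3k^2=x_-$.}

For uniform $\rho_m$, $\rho_q$ and $H\neq0$ one has $x_-=3H^2\Omega_-$, where
\beq
\Omega_-=\tfrac12\Big(\Omega_k-\sqrt{\Omega_k^2-\tfrac34\Omega_q^2}\Big).
\eeq
Thus the energy density of the electric field must come arbitrarily close to $\Omega_-\rho_c$ somewhere, or exceed it, and the slice cannot be flat.

{\flushleft{\em Deceleration}}
\vskip 0.1in

Consider freely falling neutral observers released at rest in such a uniform slice. Let $q=-1-\dot H/H^2$ be their deceleration parameter and $p$ the mean pressure of the matter. Raychaudhuri's equation \cite{ray} reads
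$$3qH^2=|A|^2+4\pi(\rho_m+3p)+|E|^2+|B|^2-\Lambda.$$
For $p\ge0$ it gives the familiar inequality $q\ge\frac12\Omega_m-\Omega_\Lambda$ at every point. Theorem 3 shows that a net charge forces an additional deceleration,
\beq
\sup_Mq\ge\tfrac12\Omega_m-\Omega_\Lambda+\Omega_-,
\eeq
with equality for (\ref{hyp}) when $e^2=x_-$. This concerns free observers. The charged matter itself does not follow geodesics, and nothing is claimed here about its averaged expansion.

{\flushleft{\em Charge as dark energy}}
\vskip 0.1in

The values proposed in \cite{ghose} are $0.29\rho_c$ for neutral matter and $\Omega_q=0.71$, with $\rho_c=10^{-29}$ g/cc. There are two ways to read them.

If the term $\zeta\rho_q$ is a real energy density that completes the critical density, as intended there, then $\Omega_m+\Omega_\Lambda=1$. The left-hand side of (\ref{main}) is then $1.61\rho_c$. {\em No regular slice has these values.}

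If only the $0.29\rho_c$ gravitates, the left-hand side of (\ref{main}) is $0.90\rho_c$, and such slices exist. But then $\Omega_-=0.1775$, and so
\beq
\inf R\le-1.06\,H^2/c^2,\qquad\sup|E|\gtrsim6\ {\rm V/m},\qquad\sup q\ge0.32.
\eeq
This universe is not flat, and its free observers decelerate.

\section{Other Cosmological Implications}

{\flushleft{\em The size of a charged region of critical density}}
\vskip 0.1in

One might hope to save the first reading by confining the charge to a very large finite region. Let $M$ be regular with $\rho_q\ge0$. Suppose that $W\le0$ and $s\ge s_0>0$ within a distance $L''$ of a compact connected set $C$. Then $M$ is noncompact by Gauss's law. With $a=1$ and $\gamma=2$, (\ref{key}) gives (\ref{pos}) with $\beta=s_0$ and $\eta=\frac12$, while $b=\frac12$. Equations (\ref{length}) and (\ref{Qmax}) show that
\beq
L''>\frac{2\pi}{\sqrt{s_0}}\qquad\mbox{implies}\qquad\Vol(C)\le\frac{4\pi(n+1)}{s_0^{3/2}}.
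\eeq
For $\Omega_q=0.71$ we have $s_0=1.065H^2$. In a space with the topology of $\mathbb{R}^3$, the charged critical region therefore cannot extend a distance $6.1\,c/H$ in all directions around a connected set of volume greater than $11.5\,(c/H)^3$. These two constants are not claimed to be optimal.

{\flushleft{\em A lumpy universe}}
\vskip 0.1in

In a universe with voids, the infimum in (\ref{thm1}) may say little about mean densities. The Charge Bound is strong enough to deal with this. Let the slice be regular, with $\rho_m,\rho_q\ge0$, infinite total charge and $|H|\le H_0$. Suppose that the densities differ from constants $\bar\rho_m,\bar\rho_q\ge0$ by the sources of shallow potentials,
\beq
\Delta\Phi_g=4\pi(\rho_m-\bar\rho_m),\qquad\Delta\Phi_q=4\pi(\rho_q-\bar\rho_q),\qquad\sup\Phi_{g,q}-\inf\Phi_{g,q}\le\epsilon, \label{lump}
\eeq
where $0<\epsilon<1/9$. No restriction is placed on the density contrast.

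Put $\delta=4\sqrt\epsilon$ and choose $a>0$ and $\gamma$ with $a^2<\gamma<3-\delta$. Let $P=4\pi a\bar\rho_q+8\pi\bar\rho_m$, and let $\Phi=a\Phi_q+2\Phi_g$, shifted by a constant so that $0\le\Phi\le4\epsilon$. Then
$$as+8\pi\rho_m=P+\Delta\Phi\ge0.$$
For the positive function $v=\delta+\Phi$ we have $\int(|\nabla\varphi|^2+\varphi^2\Delta v/v)=\int v^2|\nabla(\varphi/v)|^2\ge0$. Using this, and then $\Delta\Phi\ge-P$ and $\delta\le v\le\delta+4\epsilon$,
$$\int\big[\delta|\nabla\varphi|^2+(P+\Delta\Phi)\varphi^2\big]\ge\int\Big[P+\Big(1-\frac\delta v\Big)\Delta\Phi\Big]\varphi^2\ge\int\frac{\delta P}{v}\varphi^2\ge\frac{P}{1+\sqrt\epsilon}\int\varphi^2.$$
Combining this with (\ref{key}),
$$I_{\gamma+\delta}[\varphi]\ge\int\Big[\frac{P}{1+\sqrt\epsilon}+\Lambda-3H_0^2+\Big(1-\frac{a^2}{\gamma}\Big)|E|^2\Big]\varphi^2.$$
Since $\gamma+\delta<3$, the Charge Bound requires $P/(1+\sqrt\epsilon)+\Lambda\le3H_0^2$. Now let $a$ increase to $\sqrt{3-\delta}$, which is at least $\sqrt3\,(1-\frac43\sqrt\epsilon)$, and note that $(1-\frac43\sqrt\epsilon)/(1+\sqrt\epsilon)\ge1-3\sqrt\epsilon$. The result is:

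\statement{Theorem 4: Budget for the Mean Densities}{On a regular slice with $\rho_m,\rho_q\ge0$, infinite total charge and $|H|\le H_0$, condition (\ref{lump}) implies
\beq
\big(1-3\sqrt\epsilon\big)\Big(\bar\rho_m+\frac{\sqrt3}{2}\,\zeta\bar\rho_q\Big)+\rho_\Lambda\le\frac{3H_0^2}{8\pi G}.
\eeq}

For potentials of depth $10^{-4}c^2$ the correction is three per cent, far too little to remove the excess found in Section 6.

{\flushleft{\em The role of the hypotheses}}
\vskip 0.1in

Three examples show that the global assumptions of Theorem 1 cannot simply be dropped.

(i) {\em Infinite charge.} Cap the half cylinder $S^2\times[0,\infty)$ with a rotationally symmetric metric so that $\inf R>0$, and put a small smooth charge in the cap, with a radial field. Then $\inf(R-2|E|^2)>0$. With zero extrinsic curvature, $B=\Lambda=0$ and $16\pi\rho_m=R-2|E|^2$, the constraints hold and (\ref{thm1}) fails.

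(ii) {\em Finite $n$.} Following an example in \cite{mw}, credited there to Chodosh, let $M$ be the universal cover of $(S^2\times S^1)\#(S^2\times S^1)$, with a metric of positive scalar curvature lifted from the base. The bottom $\lambda_1$ of its spectrum is positive \cite{brooks}. There is a positive solution of $\Delta v=-\lambda_1v$ \cite{fcs}, and $|\nabla\ln v|$ is bounded \cite{cy}. The field $E=-t\nabla\ln v$, $t>0$, has ${\rm div}\,E\ge t\lambda_1$, and $\inf(R-2|E|^2)>0$ for small $t$. Completing the data as in (i) violates (\ref{thm1}).

(iii) {\em $W$ bounded above.} On $\mathbb{R}^3$ take $g=dz^2+\exp(z^2)(dx^2+dy^2)$ and $E=\sqrt3\,z\,\partial_z$. Then $R=-4-6z^2$ and $s=\sqrt3\,(1+2z^2)$. The relations (\ref{con}) hold with $W=2+6z^2$, yet $\sqrt3\,s-W=1$ everywhere.

\section{Summary}

The Hamiltonian constraint and Gauss's law alone determine how much net charge a universe can hold. For uniform densities on a regular slice, the necessary and sufficient condition is $\Omega_m+\Omega_\Lambda+\frac{\sqrt3}{2}|\Omega_q|\le1$, whatever the geometry and the field may be. The inequality extends to non-uniform densities, and to mean densities when the potentials are shallow. A charged universe must also carry a minimum electric field and a minimum amount of negative curvature, and both minima are attained on hyperbolic space.

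The intuition behind (\ref{ghose}), that charge enters the cosmic budget as a mass density of order $\zeta\rho_q$, is therefore correct. The exact weight is $\sqrt3/2$, however, and the term is paid for by spatial curvature and field energy. It cannot take the place of dark energy in a flat universe.

The results concern one slice at a time. The optimal size of a charged region of critical density, and the late-time evolution of inhomogeneous charged universes, remain to be determined.

\end{document}
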